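\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hG}{\widehat{G}}

\begin{document}

\title[Free subsemigroups and the weight test]{Groups satisfying the weight test are virtually abelian or contain free subsemigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a group with a finite presentation satisfying the Gersten--Pride weight test, with nonnegative weights. We prove that every finitely generated subgroup of $H$ is virtually abelian or contains a free subsemigroup of rank~$2$. This follows from a theorem about arbitrary actions on simply connected nonpositively curved angled $2$-complexes with rational angles. The same theorem shows that finitely generated torsion groups fix points in such complexes. No metric is available in this setting. Instead of geodesics we use galleries of constant direction, and we prove that such a gallery is determined by its two ends.
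\end{abstract}

\maketitle

\section{Introduction}

The \emph{weight test} of Gersten \cite{Ge} and Pride \cite{Pr} asks for angles at the corners of a $2$-complex that satisfy the inequalities of nonpositive curvature. It does not ask for edge lengths. Suppose that a group $H$ acts properly and cocompactly on a simply connected complex $X$ with such angles.

If the angles come from Euclidean polygons with matching sides, then $X$ is $\mathrm{CAT}(0)$, and much is known about the subgroups of $H$. Building on the work of Ballmann and Brin \cite{BB}, Norin, Osajda, and Przytycki \cite{NOP} excluded infinite torsion subgroups. Osajda and Przytycki \cite{OP1,OP2} then proved the \emph{Tits Alternative}: each finitely generated subgroup is virtually abelian or contains a nonabelian free group. These proofs use closed trajectories in rational billiards, or recurrence with respect to the Liouville measure. Recently Hou, Izeki, Ji, Karlsson, and Wu \cite{HIJKW} excluded infinite torsion subgroups of $\mathrm{CAT}(0)$ groups in all dimensions, using the drift of random walks.

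All these arguments need lengths, and without lengths the conclusion of \cite{OP2} is false. For example, the solvable group
\[
BS(1,2)=\langle a,t\mid tat^{-1}a^{-2}\rangle
\]
passes the weight test, with the angle $\pi$ between the two letters $a^{-1}$ and with four right angles. It is not virtually abelian, and it is not a subgroup of any $\mathrm{CAT}(0)$ group. It does contain a \emph{free subsemigroup}, by which we always mean one of rank~$2$. This leads to the following form of the alternative.

\begin{center}
\textbf{Question.} \emph{Is every finitely generated subgroup of $H$\\ without free subsemigroups virtually abelian?}
\end{center}

We do not know a printed source for the Question in this form, and as far as we know it was open even for the subgroup $H$ itself. A positive answer rules out both infinite finitely generated torsion subgroups and subgroups of intermediate growth. The closest result without lengths that we know of is due to Drakengren \cite{Dr}. Working with the planar sectional curvature of Wise \cite{Wi}, and using straight paths through the cells, she proved that finite simply connected complexes of this kind are collapsible. We give a positive answer to the Question in Corollary~\ref{cor:subgroup}.

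\medskip

Here is the precise setting. An \emph{angled complex} is a combinatorial $2$-complex in which each corner of each $2$-cell is assigned a real number $\geq 0$, called its \emph{angle}. The corners at a vertex are the edges of its link, and we treat the angles as their lengths. The complex is \emph{nonpositively curved} if
\begin{itemize}
\item the angles of each $2$-cell with $n$ sides have sum $\leq (n-2)\pi$, and
\item each embedded cycle in each link has length $\geq 2\pi$.
\end{itemize}
A presentation \emph{satisfies the weight test} if its complex admits such angles.

An angled complex is \emph{rational} if all its angles lie in $\pi\Q$. It has \emph{finitely many shapes} if its $2$-cells have only finitely many different sequences of angles. Groups act by combinatorial automorphisms preserving the angles. Complexes need not be locally finite.

\begin{thm}
\label{thm:main}
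Let $X$ be a simply connected nonpositively curved angled complex that is rational or has finitely many shapes. Suppose that a finitely generated group $G$ without free subsemigroups acts on $X$ and fixes no point. Then
\begin{enumerate}[(i)]
\item $G$ has a quotient that is virtually $\Z$ or virtually $\Z^2$, and
\item if the edge stabilisers are finite, then $G$ is itself virtually $\Z$ or virtually $\Z^2$.
\end{enumerate}
\end{thm}

Part~(ii) requires no bound on the orders of the edge stabilisers, and the vertex stabilisers can be arbitrary.

\begin{cor}
\label{cor:subgroup}
Suppose that $H$ acts properly and cocompactly on a simply connected nonpositively curved angled complex. Then each finitely generated subgroup of $H$ is virtually abelian or contains a free subsemigroup. In particular, this holds if $H$ has a finite presentation satisfying the weight test.
\end{cor}

\begin{proof}
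By cocompactness, there are finitely many shapes. A subgroup fixing a point is finite. To any other finitely generated subgroup without free subsemigroups we apply Theorem~\ref{thm:main}(ii).
\end{proof}

Torsion groups and groups of subexponential growth have no free subsemigroups, so we also obtain the following.

\begin{cor}
\label{cor:torsion}
Let $X$ be as in Theorem~\ref{thm:main}, and let $G$ be a finitely generated group acting on $X$. If $G$ is a torsion group, then it fixes a point. If $G$ has subexponential growth and finite cell stabilisers, then it is virtually abelian.
\end{cor}

Corollary~\ref{cor:subgroup} is not the Tits Alternative. Our method produces free subsemigroups and not free subgroups, and we leave the following open.

\begin{prob}
For $H$ as in Corollary~\ref{cor:subgroup}, is each finitely generated subgroup of $H$ without nonabelian free subgroups virtually solvable?
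\end{prob}

Curvature enters the proof of Theorem~\ref{thm:main} through one statement, which does not involve groups. After a subdivision, the $2$-cells are triangles with angle sum $\pi$. A \emph{state} is a triangle together with a generic direction in it. From a state we leave the triangle through the side whose outer normal is nearest to that direction. We then enter any other triangle containing this side, keeping the direction. A sequence of states obtained in this way is a \emph{gallery} (see Definition~\ref{def:gallery}). A gallery does not record where a side is crossed. Thus, even in a triangulated Euclidean plane, it need not follow a straight line.

\begin{thm}
\label{thm:gallery}
Let $X$ be a simply connected nonpositively curved angled complex that is simplicial and whose triangles have angle sum $\pi$. Then
\begin{enumerate}[(i)]
\item no gallery visits a triangle twice or crosses an edge twice, and
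\item two galleries with the same first state and the same last state are equal.
\end{enumerate}
\end{thm}

\medskip

\noindent \textbf{Idea of proof of Theorem~\ref{thm:main}.} We keep finitely many relations of $G$ and obtain a finitely presented group $\hG$. It acts cocompactly on a simply connected complex $W$ immersed in $X$, and we take $W$ as small as possible. Then $W$ has no free edges, so galleries in $W$ can always be continued. The angles are rational and positions on the edges are ignored, so we can work with finitely many orbits of states. Hence galleries close up modulo $\hG$ by the pigeonhole principle. If they can do so while branching, then Theorem~\ref{thm:gallery} gives a free subsemigroup of $G$. Otherwise $\hG$ acts on a tree or on a surface. The relations of $\hG$ are chosen in advance to force such an action to be elementary.

The division into a branching case and a case of trees and surfaces follows \cite{OP1}. Equivariant complexes of least area were used for torsion groups in \cite{NOP}.

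\medskip

\noindent \textbf{Organisation.} Section~\ref{sec:flat} reduces the problem to rational triangles and defines galleries. In Section~\ref{sec:relations} we derive Theorem~\ref{thm:main} from a proposition on finitely presented groups. That proposition is proved in Sections~\ref{sec:immersed} and~\ref{sec:semigroups}. Section~\ref{sec:merge} contains the proof of Theorem~\ref{thm:gallery}, and depends only on Section~\ref{sec:flat}.

\section{Flat triangles}
\label{sec:flat}

An angled complex is \emph{flat-triangulated} if it is simplicial and each of its triangles has angle sum exactly $\pi$. The angles $0$ and $\pi$ are allowed. An action on a simplicial complex is \emph{without inversions} if the stabiliser of each simplex acts trivially on that simplex.

\begin{lem}
\label{lem:rational}
Let $X$ be a nonpositively curved angled complex with finitely many shapes. Then the angles can be changed so that $X$ becomes rational, stays nonpositively curved, and keeps all its automorphisms.
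\end{lem}

\begin{proof}
Let $V\subset\R$ be the $\Q$-vector space spanned by $\pi$ and the angles, with a basis $\pi,b_1,\ldots,b_m$. Let $\lambda\colon V\to\pi\Q$ be a $\Q$-linear map with $\lambda(\pi)=\pi$ and with each $\lambda(b_j)$ close to $b_j$. We replace each angle $\theta$ by $\lambda(\theta)$. Every automorphism preserves the new angles.

Let $a>0$ be a lower bound for the positive angles. If the approximation is close enough, then their images are $\geq \frac a2$. Zero angles remain zero. Thus a cycle in a link containing at least $\frac{4\pi}{a}$ positive angles still has length $\geq 2\pi$. The remaining cycles, together with the $2$-cells, impose finitely many inequalities of the form $x\geq 0$ with $x\in V$. If $x=0$, then $\lambda(x)=0$. If $x>0$, then $\lambda(x)>0$ for a close enough approximation.
\end{proof}

\begin{lem}
\label{lem:subdivide}
Let $G$ act on a rational nonpositively curved angled complex $X$. Then $X$ has a $G$-invariant subdivision that is rational, nonpositively curved, and flat-triangulated, and on which $G$ acts without inversions. If the edge stabilisers were finite, then they remain finite.
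\end{lem}

\begin{proof}
We perform four equivariant operations. Whenever a corner is cut, its angle is distributed among the pieces. Thus the links of the existing vertices are merely subdivided.

First, we subdivide each edge at its midpoint, and give the new corners the angle~$\pi$. We then increase all the angles of each $2$-cell with $n$ sides by the same amount, to make their sum equal to $(n-2)\pi$.

Next, suppose that the stabiliser of a $2$-cell $P$ with $n$ sides acts on $P$ through a group $K$ of order $k\geq 2$. After the first operation, $K$ permutes the sides of $P$ freely. We cut $P$ into $k$ sectors, permuted freely by $K$, by joining its centre to $k$ of its vertices. These vertices form an orbit if $K$ consists of rotations, and they are the ends of the mirrors otherwise. We bisect the angles at these vertices, and put the angle $\frac{2\pi}{k}$ at the centre of each sector. A sector has $\frac nk+2$ sides and angle sum $\frac{n}{k}\pi$, as required. The stabiliser of each $2$-cell now acts on it trivially.

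Third, consider a $2$-cell with $n\geq 4$ sides. It has three consecutive angles $\alpha,\beta,\gamma$ with $\beta\leq\pi$ and $\alpha+\beta+\gamma\geq\pi$. Indeed, if some angle exceeds $\pi$, then we take for $\beta$ an angle $\leq \pi$ adjacent to an angle $>\pi$. If no angle exceeds $\pi$, then we note that the average sum of three consecutive angles is $\frac{3(n-2)}{n}\pi>\pi$. Choose $\alpha'\in[0,\alpha]$ and $\gamma'\in[0,\gamma]$ in $\pi\Q$ with $\alpha'+\beta+\gamma'=\pi$, and cut off a triangle with the angles $\alpha',\beta,\gamma'$. The remaining cell has $n-1$ sides and angle sum $(n-3)\pi$. Repeating this in one cell of each orbit, and translating, we cut all the $2$-cells into triangles with angle sum $\pi$.

Finally, we subdivide barycentrically twice. In a barycentric subdivision, each of the two small triangles at a corner of angle $\theta$ receives the angles $\frac\theta2,\frac\pi2,\frac{\pi-\theta}{2}$ at the vertex, the edge midpoint, and the centre, respectively. All embedded cycles in the links of the new vertices have length $2\pi$. The resulting complex is simplicial and the action is without inversions.

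The last assertion holds since the stabiliser of a $2$-cell of $X$ has a finite index subgroup stabilising an edge.
\end{proof}

Let $\tau$ be a triangle of a flat-triangulated complex, with the angle $\theta_v$ at its vertex $v$. Let $S_\tau$ be the circle of length $2\pi$ made of three arcs, one of length $\pi-\theta_v\leq \pi$ for each vertex $v$. At most one of these arcs has length~$0$. For a side $e=vv'$, let $n_e\in S_\tau$ be the point where the arcs of $v$ and $v'$ are joined. If $\tau$ is a Euclidean triangle, then $S_\tau$ is the circle of unit vectors and $n_e$ is the outer normal to $e$.

Orient $S_\tau$ so that the arc of $v'$ ends at $n_e$ and the arc of $v$ begins there. We write $n_e(v,t)$ for the point at signed distance $t$ from $n_e$. This is the outer normal tilted by $t$ towards $v$. Note that $n_e(v,t)=n_e(v',-t)$.

\begin{defin}
\label{def:gallery}
A \emph{state} is a pair $(\tau,\xi)$, where $\xi\in S_\tau$ is neither an endpoint nor the midpoint of any of the three arcs. There is then a unique way to write
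\begin{equation}
\label{eq:exit}
\xi=n_e(v,t)\quad\text{with}\quad 0<t<\tfrac12(\pi-\theta_v).
\end{equation}
The side $e$ is the \emph{exit} of the state. A state $(\tau',\xi')$ is a \emph{successor} of $(\tau,\xi)$ if $\tau'\neq\tau$ contains $e$, and $\xi'=n_e(v,\pi-t)$ in $S_{\tau'}$.

A \emph{gallery} is a sequence of states, each of which is a successor of the preceding one. It \emph{crosses} the exits of all its states but the last one.
\end{defin}

A successor of a given state is determined by its triangle. Conversely, a state is determined by its triangle and any one of its successors.

The \emph{dual graph} of a flat-triangulated complex consists of the segments joining the centre of each triangle to the midpoints of its sides. The \emph{trace} of a gallery is the path in the dual graph through the centres of its triangles and the midpoints of the edges that it crosses.

A trace does not backtrack. At a midpoint this is the condition $\tau'\neq\tau$. If a state $(\tau,\xi)$ is entered through a side $f$, then the antipode $-\xi$ is at distance $<\frac\pi2$ from~$n_f$. On the other hand, $\xi$ is at distance $<\frac\pi2$ from the normal to the exit. So $f$ is not the exit.

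\section{Finitely many relations}
\label{sec:relations}

In this section we deduce Theorem~\ref{thm:main} from the following. Finite groups count as virtually cyclic.

\begin{prop}
\label{prop:fp}
Let $X$ be a simply connected nonpositively curved angled complex that is rational and flat-triangulated. Let $\hG$ be a finitely presented group acting on $X$ without inversions and fixing no point. Then at least one of the following holds.
\begin{enumerate}[(a)]
\item The image of $\hG$ in $\mathrm{Aut}(X)$ contains a free subsemigroup.
\item $\hG$ acts on a simplicial tree without inversions and fixes no vertex. Moreover, each edge stabiliser of the tree has a normal subgroup that fixes an edge of $X$, with virtually cyclic quotient.
\item $\hG$ maps onto an infinite discrete group of isometries of the Euclidean or the hyperbolic plane, and the kernel fixes an edge of $X$.
\end{enumerate}
\end{prop}

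We prove Proposition~\ref{prop:fp} in Section~\ref{sec:semigroups}. For case~(b) we need a well-known lemma, going back to Bucher and de la Harpe \cite{BdH}.

\begin{lem}
\label{lem:tree}
Let a group with a finite generating set $S$ act on a simplicial tree without inversions, fixing no vertex. Then the group preserves a line along which some element translates, or two elements of word length $\leq 4$ freely generate a free subsemigroup.
\end{lem}

\begin{proof}
By \cite[I.6.5]{Se}, some $g$ of word length $\leq 2$ is hyperbolic. If its axis is not invariant, then for some $s\in S$ the element $h=sgs^{-1}$ has a different axis. Choose oriented edges $e$ on the axis of $g$ and $f$ on the axis of $h$ as follows. If the axes meet, then $e,f$ leave the intersection at a common endpoint. Otherwise, they start at the two ends of the bridge between the axes. After possibly inverting $g$ and $h$, we can assume that they translate in the directions of $e$ and $f$.

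The open half-trees $T_e,T_f$ into which $e,f$ point are disjoint. We have $g(T_e\cup T_f)\subset T_e$ and $h(T_e\cup T_f)\subset T_f$. Hence distinct positive words in $g,h$ represent distinct elements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:rational} and~\ref{lem:subdivide}, we can assume that $X$ is rational and flat-triangulated, and that $G$ acts without inversions. Let $S$ be a finite generating set of $G$. We choose finitely many relations of $G$ so that the group $\hG$ that they define on the generators $S$ has the following properties.
\begin{enumerate}[(A)]
\item No two elements of $\hG$ of word length $\leq 4$ freely generate a free subsemigroup.
\item Each homomorphism $\hG\to \mathrm{GL}_3(\R)$ factors through $G$.
\end{enumerate}
For (A) we need one relation for each pair of words of length $\leq 4$. It exists since $G$ has no free subsemigroups. For (B), the relations of $G$ impose polynomial equations on $\mathrm{GL}_3(\R)^S$. By Hilbert's Basis Theorem, finitely many of them have the same set of solutions as all of them.

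The group $\hG$ acts on $X$ through $G$, and we apply Proposition~\ref{prop:fp}. Case~(a) is impossible, since a free subsemigroup of a quotient of $G$ lifts to $G$.

In case~(b), property~(A) and Lemma~\ref{lem:tree} give an invariant line. The action on this line defines an epimorphism $\hG\to Q$, where $Q$ is infinite cyclic or infinite dihedral. Its kernel $K$ fixes an edge of the tree. In case~(c), let $\hG\to Q$ be the given epimorphism, with kernel $K$.

In both cases $Q$ embeds in $\mathrm{GL}_3(\R)$. By~(B), we have $Q=G/\overline K$, where $\overline K$ is the image of $K$ in $G$. In particular, $Q$ has no nonabelian free subgroups. An infinite discrete group of isometries of the hyperbolic plane without such subgroups is virtually $\Z$. An infinite discrete group of isometries of the Euclidean plane is virtually $\Z$ or $\Z^2$. This proves~(i).

Now suppose that the edge stabilisers of $X$ in $G$ are finite. In case~(b), both $\overline K$ and $Q$ are virtually cyclic. In case~(c), the group $\overline K$ is finite. In either case $G$ is virtually polycyclic of Hirsch length $1$ or $2$, which proves~(ii).
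\end{proof}

\section{Minimal immersed complexes}
\label{sec:immersed}

In this section and the next one, $X$ and $\hG$ are as in Proposition~\ref{prop:fp}.

\begin{defin}
A \emph{model} is a simply connected simplicial complex $W$ with a cocompact action of $\hG$, together with an equivariant simplicial map $\phi\colon W\to X$ that is injective on the closed star of each vertex.
\end{defin}

We pull the angles back from $X$, which makes a model flat-triangulated. The action on a model is without inversions. Since $\phi$ is locally injective, it maps galleries to galleries. For the same reason, distinct galleries with a common first state have distinct images.

\begin{lem}
\label{lem:model}
There exists a model.
\end{lem}

\begin{proof}
Let $W_0$ be the universal cover of a finite simplicial complex with fundamental group $\hG$ and dimension $\leq 2$. Since $X$ is simply connected and the action on $W_0$ is free, there is an equivariant continuous map $f\colon W_0\to X$. The action is also cocompact, so after subdividing $W_0$ and applying simplicial approximation equivariantly we can assume that $f$ is simplicial.

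We now fold as in \cite{St}. Call two vertices of $W_0$ \emph{equivalent} if they are joined by an edge-path whose image under $f$ is closed and null-homotopic in the graph $X^1$. Let $W$ be the simplicial complex whose vertices are the equivalence classes, and whose simplices are the images of the simplices of $W_0$. Then $\hG$ acts cocompactly on $W$, and $f$ induces an equivariant simplicial map $\phi\colon W\to X$.

The endpoints of an edge collapsed by $f$ are equivalent. Furthermore, suppose that $uw,u'w'$ are edges of $W_0$, that $u,u'$ are equivalent, and that $f(w)=f(w')$. Then $w,w'$ are equivalent. Hence $\phi$ is injective on closed stars.

In particular, $W^1\to X^1$ is an immersion of graphs, so it is $\pi_1$-injective. Consequently, a path witnessing the equivalence of two vertices projects to a null-homotopic loop in $W^1$. Given a closed edge-path in $W$, we lift its edges to $W_0$ and join the consecutive lifts by such paths. This gives a closed path in $W_0$ whose projection is homotopic to the given one. Thus $W$ is simply connected.
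\end{proof}

A model is \emph{minimal} if it has the least possible number of orbits of triangles. The \emph{degree} of an edge is the number of triangles containing it, which can be infinite.

\begin{lem}
\label{lem:free}
A minimal model has no edges of degree $1$.
\end{lem}

\begin{proof}
Suppose that an edge $e$ lies in a unique triangle $\tau$. Since the action is without inversions, no other side of $\tau$ lies in the orbit of $e$. We can thus collapse all the translates of $\tau$ simultaneously, along the translates of $e$. What remains is a model with fewer orbits of triangles.
\end{proof}

\section{Constructing semigroups}
\label{sec:semigroups}

\begin{proof}[Proof of Proposition~\ref{prop:fp}]
Let $\phi\colon W\to X$ be a minimal model. The group $\hG$ fixes no point of $W$. If $W$ has no triangles, then it is a tree, and (b) holds. So we assume that $W$ has triangles.

\smallskip
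\noindent\textbf{Step 1.} \emph{There is a nonempty $\hG$-invariant set $\mathcal T$ of states of $W$ such that
\begin{itemize}
\item each $s\in\mathcal T$ has a successor in every other triangle containing its exit,
\item all these successors lie in $\mathcal T$, and
\item for all $s,s'\in\mathcal T$ there is a gallery of positive length from $s$ to a translate of~$s'$.
\end{itemize}}
\smallskip

By cocompactness, there is an integer $q\geq 1$ such that all the angles of $W$ are multiples of $\frac\pi q$. Consider the pairs $(\tau,\xi)$ for which the distance from $\xi$ to some, and hence to each, of the normals $n_e\in S_\tau$ is an odd multiple of $\frac{\pi}{4q}$. These pairs are states, and they form finitely many $\hG$-orbits.

If $t$ is an odd multiple of $\frac{\pi}{4q}$, then so is $\pi-t$. Thus each of these states has a successor of the same kind in every other triangle containing its exit. By Lemma~\ref{lem:free}, there is at least one such triangle.

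For each of these states, consider the set of orbits that can be reached from it by galleries of positive length. This set is nonempty. We choose a state for which it is smallest, and let $\mathcal T$ be the union of the orbits in that set. By minimality, all these orbits can be reached from each state of $\mathcal T$.

\smallskip
\noindent\textbf{Step 2.} \emph{If the exit of some $s\in\mathcal T$ has degree $\geq 3$, then (a) holds.}
\smallskip

The state $s$ has two distinct successors. By Step~1, there are $g_1,g_2\in\hG$ and galleries $\gamma_i$ from $s$ to $g_is$ whose second states are distinct. For a positive word $w=g_{i_1}\cdots g_{i_k}$, the concatenation
\[
\gamma_w=\gamma_{i_1}\cdot (g_{i_1}\gamma_{i_2})\cdots(g_{i_1}\cdots g_{i_{k-1}}\gamma_{i_k})
\]
is a gallery from $s$ to $ws$.

Distinct words $w,w'$ give distinct galleries. Indeed, if one word is a prefix of the other, then the galleries have different lengths. Otherwise, they differ at the first letter where the words differ. Hence $\phi(\gamma_w)$ and $\phi(\gamma_{w'})$ are distinct galleries in $X$ starting at $\phi(s)$. By Theorem~\ref{thm:gallery}(ii), we have $w\phi(s)\neq w'\phi(s)$. This gives~(a).

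\smallskip
\noindent\textbf{Step 3.} \emph{If the exits of all $s\in\mathcal T$ have degree $2$, then (b) or (c) holds.}
\smallskip

Take a gallery of positive length from some $s\in\mathcal T$ to a translate $gs$, and concatenate its translates under $\langle g\rangle$. Let $\ell$ be the trace of the resulting bi-infinite gallery. By Theorem~\ref{thm:gallery}(i), applied to its image in $X$, the path $\ell$ is an embedded line. The element $g$ acts on it as a nontrivial translation.

Let $A$ be the union of the $\hG$-translates of $\ell$. It meets only triangles and edges of degree $2$, so $W$ is a surface near $A$. Let $N$ be the regular neighbourhood of $A$ in the second barycentric subdivision of $W$. It is a $\hG$-invariant surface with boundary. We call the components of $\partial N$ \emph{curves}. Each curve is a two-sided circle or properly embedded line, and it separates $W$, since $W$ is simply connected.

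Let $T$ be the dual tree of this system of curves, as in \cite{Du}. The edges of $T$ are the curves. Its vertices, which we call \emph{pieces}, are the components of $N$ and the closures of the components of $W\setminus N$. Adjacent pieces are of different kinds, so $\hG$ acts on $T$ without inversions.

The triangles of $W$ divide a curve $c$ into arcs. The stabiliser of $c$ acts on this subdivided line or circle through a virtually cyclic group. The kernel fixes a triangle of $W$, and hence an edge of $X$. So if $\hG$ fixes no vertex of $T$, then (b) holds.

Suppose then that a piece $P$ is $\hG$-invariant. For each curve $c\subset P$, let $B_c$ be the closure of the component of $W\setminus c$ disjoint from $P$. Then $W$ is obtained from $P$ by attaching each $B_c$ along $c$.

\textbf{Case $P\not\subset N$.} We claim that each curve $c\subset P$ is a line. Let $N_c$ be the component of $N$ containing $c$. It contains a translate of $\ell$, along which some conjugate $g'$ of $g$ translates. The element $g'$ preserves $N_c$ and $P$, so it preserves $c$. If $c$ were a circle, then a positive power of $g'$ would fix a triangle meeting $N_c$. An element fixing a triangle also fixes its neighbour across an edge of degree $2$. That power would thus fix $N_c$ pointwise, which is absurd. This proves the claim.

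By the claim and the Tietze extension theorem, each $B_c$ retracts onto $c$. So $P$ is a retract of $W$, and it is simply connected. The graph $A$ meets a triangle in $0,2$, or $3$ edges of the dual graph. In the last two cases, each component of the complement of $N$ in this triangle deformation retracts onto a vertex or onto a side disjoint from~$A$. Hence $P$ deformation retracts onto the union $W'$ of the simplices of $W$ contained in $P$. Then $W'$ is a model. It omits all the triangles met by $A$, which contradicts the minimality of $W$.

\textbf{Case $P\subset N$.} Let $\widehat P$ be the surface obtained from $P$ by coning off its boundary circles. The inclusion $P\subset\widehat P$ is $\pi_1$-surjective. It extends to a map $W\to\widehat P$ that sends each $B_c$ into $c$ if $c$ is a line, and into the cone over $c$ if $c$ is a circle. Thus $\widehat P$ is simply connected. It is not compact, since it contains a translate of $\ell$.

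The group $\hG$ acts simplicially and cocompactly on the connected surface $\widehat P$. Its image $Q$ therefore acts properly. It is infinite, and it is the fundamental group of the compact $2$-orbifold $\widehat P/Q$, which might have boundary. Such a group is isomorphic to a discrete group of isometries of the Euclidean or the hyperbolic plane (see \cite[\S 2]{Sc}). The kernel of $\hG\to Q$ fixes a triangle of $W$, and hence an edge of $X$. This gives~(c).
\end{proof}

\section{Galleries do not merge}
\label{sec:merge}

It remains to prove Theorem~\ref{thm:gallery}. Throughout this section $X$ is as in that theorem. Its angles need not be rational.

The dual graph $\Gamma$ cuts each triangle into three quadrilaterals. Let $X^\square$ be the resulting subdivision of $X$. We give the quadrilateral at a vertex $v$ the angle $\theta_v$ at~$v$, right angles at the two midpoints, and the angle $\pi-\theta_v$ at the centre. These angles have sum $2\pi$.

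The links of the vertices of $X$ do not change. The link of the centre of $\tau$ is a cycle whose three edges are the arcs of $S_\tau$. The link of the midpoint of an edge $e$ is a complete bipartite graph with edges of length $\frac\pi2$, whose parts are the two endpoints of $e$ and the triangles containing $e$. Hence $X^\square$ is nonpositively curved.

A trace turns at the centres of its triangles. The purpose of the next lemma is to cancel these turns in the Gauss--Bonnet formula.

Let $\eps$ be the edge of $\Gamma$ joining the centre of $\tau$ to the midpoint of its side $e$. A \emph{marker} of $\eps$ is a point $\mu\in S_\tau$ at distance $<\frac\pi2$ from $n_e$. For an endpoint $v$ of $e$, the \emph{tilt of $\eps$ towards $v$} is the number $t\in(-\frac\pi2,\frac\pi2)$ with $\mu=n_e(v,t)$. The marker is \emph{outgoing} if $(\tau,\mu)$ is a state with the exit $e$.

Consider a path in $\Gamma$ all of whose edges have markers. It is \emph{straight} at a centre if the two markers there are antipodal. It is \emph{straight} at the midpoint of $e$ if the tilts of the two incident edges towards the same endpoint of $e$ have sum $0$.

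The trace of a gallery has natural markers. At a state $(\tau,\xi)$, we mark the edge leaving the centre by $\xi$, and the edge arriving at the centre by $-\xi$. By Definition~\ref{def:gallery}, the trace is then straight at all its interior vertices.

\begin{lem}
\label{lem:GB}
Let $C$ be an embedded cycle in $\Gamma$ with a marker on each edge. Then there are numbers $\alpha(z)>-\pi$, one for each vertex $z$ of $C$, such that
\begin{equation}
\label{eq:GB}
\sum_{z}\big(\pi-\alpha(z)\big)\geq 2\pi,
\end{equation}
and such that the following hold.
\begin{enumerate}[(a)]
\item If $C$ is straight at $z$, then $\alpha(z)\geq\pi$.
\item If $z$ is a midpoint, then $\alpha(z)>0$.
\item If $z$ is a centre and the two markers at $z$ are equal, then $\alpha(z)\geq 0$.
\item If $z$ is a centre and the two markers at $z$ are outgoing, then $\alpha(z)>0$.
\end{enumerate}
\end{lem}

\begin{proof}
By van Kampen's lemma, $C$ bounds a reduced disc diagram $D\to X^\square$ (see \cite[\S 2]{MW}). Since $C$ is embedded, $D$ is homeomorphic to a disc. Since $D$ is reduced, the link of each of its vertices maps to a path without backtracking. In particular, the angle sum at each interior vertex is $\geq 2\pi$. Let $\psi(z)$ be the angle sum at a boundary vertex $z$. The combinatorial Gauss--Bonnet formula \cite[\S 4]{MW} gives
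\[
\sum_z\big(\pi-\psi(z)\big)\geq 2\pi.
\]

Each edge $\eps$ of $C=\partial D$ lies in one quadrilateral of $D$, whose image contains one vertex $v$ of $X$. Let $t_\eps$ be the tilt of $\eps$ towards this $v$. For the two edges $\eps,\eps'$ of $C$ at~$z$, we put
\[
\alpha(z)=
\begin{cases}
\psi(z)+t_\eps+t_{\eps'} & \text{if $z$ is a midpoint,}\\
\psi(z)-t_\eps-t_{\eps'} & \text{if $z$ is a centre.}
\end{cases}
\]
Each edge joins a midpoint to a centre, so the corrections cancel and \eqref{eq:GB} holds. Since $\psi(z)\geq 0$ and $|t_\eps+t_{\eps'}|<\pi$, we have $\alpha(z)>-\pi$.

Suppose that $z$ is a midpoint. Its link in $X^\square$ is bipartite, so $\psi(z)=j\pi$ for an integer $j\geq 1$. This gives~(b), and it gives~(a) for $j\geq 2$. If $j=1$, then the two quadrilaterals at $z$ contain the same vertex of $X$. Straightness then means that $t_\eps+t_{\eps'}=0$, and so $\alpha(z)=\pi$.

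Suppose now that $z$ is the centre of $\tau$. Let $e,e'$ be the sides of $\tau$ corresponding to $\eps,\eps'$, and let $\mu,\mu'$ be the markers. The link of $z$ in $D$ maps to a nontrivial edge-path of length $\psi(z)$ from $n_e$ to $n_{e'}$. This path does not backtrack, so it runs around $S_\tau$ in a constant direction. Measuring in this direction, we have $\mu=n_e+t_\eps$ and $\mu'=n_{e'}-t_{\eps'}$. Therefore
\[
\alpha(z)\equiv\mu'-\mu \pmod{2\pi}.
\]
Together with $\alpha(z)>-\pi$, this proves (a) and~(c).

For (d), let $l$ and $l'$ be the lengths of the first and the last arc of that edge-path. If $\mu$ lies in the first arc, then $t_\eps<\frac l2$ by~\eqref{eq:exit}. Otherwise $\mu$ lies in the other arc at $n_e$, and $t_\eps<0\leq \frac l2$. In the same way, $t_{\eps'}<\frac{l'}{2}$. Since $\psi(z)\geq\max\{l,l'\}$, we obtain $\alpha(z)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gallery}]
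For (i), suppose that the trace of a gallery is not embedded. It does not backtrack, so a shortest closed subpath $C$ is an embedded cycle. This cycle is straight at all its vertices, except possibly at one vertex $z$. By \eqref{eq:GB} and Lemma~\ref{lem:GB}(a), we have $\pi-\alpha(z)\geq 2\pi$. This contradicts $\alpha(z)>-\pi$.

For (ii), suppose that two distinct galleries, with traces $P_1$ and $P_2$, have the same first state and the same last state. Let $s=(\tau,\xi)$ be the first state of their longest common terminal part. By~(i), neither gallery returns to its first state. Hence both have a state immediately before $s$, and these two states are distinct.

If their exits are distinct sides of $\tau$, then let $y$ be the centre of $\tau$. Both edges arriving at $y$ then have the marker $-\xi$. If they have the same exit, then they lie in distinct triangles, and we let $y$ be the midpoint of that exit. In both cases $P_1$ and $P_2$ arrive at $y$ along distinct edges, and coincide from $y$ on.

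Let $x$ be the last vertex of $P_1$ before $y$ that lies on $P_2$. Since $P_1$ is embedded, $x$ precedes $y$ on $P_2$ as well. The subpaths of $P_1$ and $P_2$ from $x$ to $y$ form an embedded cycle $C$, which is straight at all its vertices distinct from $x,y$. By \eqref{eq:GB} and Lemma~\ref{lem:GB}(a), we have
\[
\alpha(x)+\alpha(y)\leq 0.
\]
However, $\alpha(y)\geq 0$ by Lemma~\ref{lem:GB}(b) or~(c). If $x$ is a centre, then both markers at $x$ are outgoing, since both traces leave $x$ along $C$. Thus $\alpha(x)>0$ by Lemma~\ref{lem:GB}(b) or~(d). This is a contradiction.
\end{proof}

\end{document}
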